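\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\circum}{\operatorname{circ}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title{The minimum circumference of regular sublinear expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

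\begin{abstract}
Chen, Liu, Wei and Yang constructed $n$-vertex regular sublinear expanders of degree $(\frac12+o(1))\log^2n$ and circumference below $\eta n$, with an expansion constant of order $\eta^2$. We determine asymptotically the least circumference of a $d$-regular $(\eps_1,\eps_2d)$-expander whenever $d\to\infty$ and $d\le\eps_1^{-1}\log^2n$. The answer is linear in $n$ and has three phases, the last of which needs a new construction. It yields the optimal expansion constant in their theorem, which is linear in $\eta$ for small $\eta$. For all larger degrees we determine the least circumference within a factor of $16$.
\end{abstract}

\section{Introduction}

Expansion is the usual substitute for density in the search for long cycles in sparse graphs. A particularly weak form is the sublinear expansion of Koml\'os and Szemer\'edi~\cite{KS}, which every graph exhibits in some subgraph of comparable average degree. Letzter, Methuku and Sudakov~\cite{LMS} found nearly spanning cycles in regular graphs of large polylogarithmic degree with a robust version of this property. Montgomery~\cite{Mon} conjectured that regular sublinear expanders of large constant degree are Hamiltonian. The conjecture is false, and this paper measures how badly it fails.

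We write $N(X)$ for the external neighborhood of a vertex set $X$, and $\circum(G)$ for the length of a longest cycle in $G$. Logarithms are natural.

\begin{definition}[\cite{KS}]
Let $\rho(x)=\eps_1/\log^2(15x/k)$. An $n$-vertex graph is a \emph{KS $(\eps_1,k)$-expander} if $|N(X)|\ge\rho(|X|)|X|$ whenever $k/2\le|X|\le n/2$.
\end{definition}

\begin{theorem}[Chen, Liu, Wei and Yang~\cite{CLWY}]\label{thm:old}
For $0<\eta<1/2$ and $0<\eps_2<1/20$ there is $\eps_0>0$ such that, for each $0<\eps_1<\eps_0$, there are $n$-vertex $d$-regular KS $(\eps_1,\eps_2d)$-expanders $G$ with $d=(1/2+o(1))\log^2n$ and $\circum(G)<\eta n$.
\end{theorem}

Their proof gives $\eps_0=2^{-10}\eta^2$. Two later results restrict such examples. Li and Tang~\cite{LT} proved that for all $\eps,\eta>0$ there is $B$ such that every $d$-regular KS $(\eps,d)$-expander with $d\ge B\log^2n$ has circumference at least $(1-\eta)n$. Ma and Zhao~\cite[Theorem 4.1]{MZ} proved that large regular \emph{robust} sublinear expanders have linear circumference. This covers KS expanders of bounded degree, but not the graphs of Theorem~\ref{thm:old}. For growing degrees below $B\log^2n$, these two results do not even decide whether the circumference is linear.

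\subsection{The exact minimum}

Throughout, we fix $\eps_1>0$ and $0<\eps_2\le1$ such that
\[
r:=\frac{\eps_1}{\log^2(15/\eps_2)}\le\frac14 ,
\]
which holds whenever $\eps_1\le1$. We take $k=\eps_2d$ in the definition of $\rho$, so that $r=\rho(d)$. For $0\le\mu<\infty$, a \emph{$\mu$-sequence} is a sequence of $n$-vertex $d$-regular KS $(\eps_1,\eps_2d)$-expanders with
\[
d\to\infty\qquad\text{and}\qquad \eps_1d/\log^2n\to\mu .
\]
Let $f(\mu)$ be the largest $c\le1$ such that every $\mu$-sequence satisfies $\circum(G)\ge(c-o(1))n$. Put
\[
\varphi(\mu)=\begin{cases}
r,&0\le\mu\le2r,\\
\mu/2,&2r\le\mu\le(2+\sqrt2)r,\\
2r-r^2/\mu,&\mu\ge(2+\sqrt2)r.
\end{cases}
\]

\begin{theorem}\label{thm:main}
We have $f(\mu)\ge\varphi(\mu)$ for all $\mu\ge0$, with equality for $0\le\mu\le1$.
\end{theorem}

Theorem~\ref{thm:old} concerns $\mu=\eps_1/2$. With $\Lambda=\log^2(15/\eps_2)$, $\eps_2<1/20$ and $\eps_1\le2$, we get $f(\eps_1/2)=2\eps_1(\Lambda-1)/\Lambda^2$. Hence the largest admissible constant in Theorem~\ref{thm:old} is exactly
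\[
\eps_0=\frac{\Lambda^2}{2(\Lambda-1)}\,\eta ,
\]
whenever this number is below $2$.

Together with the theorem of Li and Tang, Theorem~\ref{thm:main} also shows that \emph{every} $d$-regular KS $(\eps_1,\eps_2d)$-expander has circumference at least $(r-o_d(1))n$, and that $r$ is the best constant. Thus no construction can make $\eps_0$ independent of $\eta$.

The block--separator construction of~\cite{CLWY} joins near-cliques through a sparse set of hubs, and each hub lets a cycle visit one near-clique. We also attach some near-cliques to an expanding core through a single vertex, as in the dense--lobe construction of~\cite{CLWY}. These attachments make large sets expand, yet a cycle still needs half a hub for each such near-clique. The term $-r^2/\mu$ comes from letting the unattached near-cliques use all the hubs.

For the lower bound we show that a regular graph splits into highly connected blocks of order $\Theta(d)$ and a part that is almost covered by few cycles. We pair the blocks at random by disjoint paths, and join the pairs through hubs.

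\subsection{Larger degrees}

A single attachment vertex per near-clique supplies enough expansion only while $\mu\le1$. Our second result shows that a transition at $\mu=1$ is unavoidable.

\begin{theorem}\label{thm:large}
For every $\mu>1$, we have $\frac1{16}\min\{\mu-1,1\}\le f(\mu)\le\max\{2r,\mu-1\}$.
\end{theorem}

The two theorems determine $f(\mu)$ within a factor of $16$ for every $\mu$. For $2r<\eta<1/16$, the largest degree that allows circumference below $\eta n$ is asymptotically between $(1+\eta)\eps_1^{-1}\log^2n$ and $(1+16\eta)\eps_1^{-1}\log^2n$. We do not determine $f(\mu)$ exactly for $\mu>1$.

\medskip
\noindent\textbf{Organization:} Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:con} proves the upper bounds. Section~\ref{sec:str} gives the decomposition into cycles and blocks. The lower bounds of Theorems~\ref{thm:main} and~\ref{thm:large} are proved in Sections~\ref{sec:low} and~\ref{sec:large}. Section~\ref{sec:end} discusses what remains open.

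\section{Preliminaries}\label{sec:pre}

Asymptotic notation refers to a sequence with $d\to\infty$. Implicit constants may depend on all fixed parameters, except that those in $O(\eta)$ and $O(\delta^a)$ depend only on $\mu$. Disjoint means vertex-disjoint, and $x_+=\max\{x,0\}$.

For $x\ge\eps_2d/2$, the function $\rho(x)$ decreases and $\psi(x):=x\rho(x)$ increases. In a $\mu$-sequence we have $d=O(\log^2n)$, so $d\rho(n/2)\to\mu$. A nonempty set of at most $d/2$ vertices has at least $d/2$ neighbors. Therefore
\begin{equation}\label{eq:global}
|N(X)|\ge(\mu-o(1))|X|/d\qquad\text{whenever }|X|\le n/2 .
\end{equation}

We use three known results.

\begin{lemma}[Marcus, Spielman and Srivastava~\cite{MSS}]\label{lem:ram}
For $d\ge3$ and $t\ge1$ there is a $d$-regular bipartite graph on $2^td$ vertices whose eigenvalues, apart from one copy each of $\pm d$, have absolute value at most $2\sqrt d$.
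\end{lemma}

\begin{lemma}[Mader; see~\cite{Sch} and {\cite[Section 2.2]{MZ}}]\label{lem:mader}
Given disjoint vertex sets $T_1,\dots,T_t$ in a graph, call a path a \emph{connector} if it joins two different sets $T_i$ and has no inner vertex in $\bigcup T_i$. If there are at most $\nu$ disjoint connectors, then some set of at most $2\nu$ vertices meets all connectors.
\end{lemma}

\begin{lemma}[Balas and Pulleyblank~\cite{BP}]\label{lem:bp}
Let $H$ be a graph and $x\in[0,1]^{V(H)}$. Suppose that $x(U)-|U|+\kappa\le x(N(U))$ whenever $H[U]$ has $\kappa$ components, all of odd order. Then $x$ is a convex combination of indicator vectors of vertex sets of matchings.
\end{lemma}

The next lemma is a variant of a standard argument with permanents; see~\cite{Vis}.

\begin{lemma}\label{lem:perm}
For every $\eta>0$ there is $\tau\in(0,\eta]$ such that the following holds for every $L\ge3$ and all large $d$. Every $N$-vertex graph with maximum degree at most $d$ and average degree at least $(1-\tau)d$ has disjoint cycles of length at least $L$ that cover at least $(1-\eta)N$ vertices.
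\end{lemma}

\begin{proof}
Divide the adjacency matrix by $d$ and fill in the diagonal to get a doubly stochastic matrix $P$ of trace at most $\tau N$. Map each vertex $u$ independently to a vertex $v$ with probability $P_{uv}$. By the Egorychev--Falikman theorem, this map is a permutation with probability $\operatorname{per}P\ge N!/N^N\ge e^{-N}$.

The probability of at least $\eta N/2$ fixed points is at most $(2e\tau/\eta)^{\eta N/2}$. The probability of a permutation with at least $j=\lceil\eta N/(2L)\rceil$ nontrivial cycles is at most $2^Nd^{-j}$. Indeed, if we pick one vertex on each of $j$ such cycles, their images are determined by the other images. For small $\tau$ and large $d$, both bounds are below $e^{-2N}$. A permutation avoiding both events gives the cycles.
\end{proof}

Let $A$ be an independent set of vertices of degree one in a graph $H$, called \emph{terminals}. A \emph{linkage} is a family of disjoint paths, each joining two terminals. For $Y\subseteq V(H)\setminus A$, let $\iso_H(Y)$ be the set of terminals that are the only terminal in their component of $H-Y$. The following proof uses Gallai's doubling construction~\cite{Gal} and an idea from swap rounding~\cite{CVZ}.

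\begin{lemma}\label{lem:link}
Let $0<q\le1/2$, and let $Y$ maximize $q|\iso_H(Y)|-2|Y|$. There is a random linkage whose set $I$ of ends has the following properties, where $y_a=\Pr(a\in I)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $y_a\le q$ for all $a\in A$, with equality if $a\notin\iso_H(Y)$, and $\sum_{a\in\iso_H(Y)}y_a=2|Y|$.
\item For all real weights $w_a$, the variance of $\sum_{a\in I}w_a$ is at most $2\sum_{a\in A}w_a^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a component of $H-Y$ \emph{lonely} if it has exactly one terminal. By maximality, every $Y'\subseteq Y$ is adjacent to at least $2|Y'|/q$ lonely components. So each vertex of $Y$ can send two units of flow to adjacent lonely components, with each component receiving at most $q$. By integrality, this flow is a convex combination of assignments of two private lonely components to each vertex of $Y$. Each assignment gives a linkage, and we obtain (i) for $\iso_H(Y)$.

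Let $H_1$ be the union of the other components. By maximality, $q|\iso_{H_1}(Y')|\le2|Y'|$ for every set $Y'$ of non-terminals of $H_1$. To \emph{double} a graph, replace each non-terminal by two adjacent twins with its neighborhood. A set of terminals is the end set of a linkage exactly when, together with all twins, it is the vertex set of a matching in the double.

We apply Lemma~\ref{lem:bp} to the double of $H_1$, with $x=q$ on terminals and $x=1$ on twins. A component $K$ of the graph induced on $U$ contributes $1-(1-q)|K\cap A|$ to the left-hand side. If $K$ contains exactly one of two twins, charge its contribution to the other twin, which lies in $N(U)$. Otherwise $|K\cap A|$ is odd, and the contribution is negative unless $|K\cap A|=1$, when it is $q$. If such a $K$ is adjacent to a terminal, charge it to that terminal, which is adjacent to no other component. Each remaining $K$ corresponds to a member of $\iso_{H_1}(Y')$, where $Y'$ consists of the vertices with both twins in $N(U)$. These components contribute at most $2|Y'|$, which we charge to the twins of $Y'$. Each vertex $v$ receives at most $x(v)$, so Lemma~\ref{lem:bp} applies and (i) follows.

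For (ii), view the random linkage as a matching in the double of $H$. Take two independent copies, keep their common edges, and on each component of their symmetric difference choose one of the two independently at random. All $y_a$ are preserved and all twins stay covered. Each component affects at most two terminals, so a variance $V$ is replaced by at most $V/2+\sum w_a^2/2$. Initially $V\le|A|\sum w_a^2$, so $\lceil\log_2|A|\rceil$ repetitions give (ii).
\end{proof}

\section{The block--separator--core construction}\label{sec:con}

\begin{proposition}\label{prop:con}
Let $0\le x\le1$ and $r\le s<1$. Suppose that, for all $0\le\xi\le1-x$,
\begin{equation}\label{eq:cond}
s+\xi\ge\mu\min\{x+\xi,\tfrac12\}\qquad\text{and}\qquad s(1-x)+\xi\ge\mu\min\{\xi,\tfrac12\}.
\end{equation}
Then $f(\mu)\le s(2-x)$.
\end{proposition}

This gives all our upper bounds. For $\mu\le1$ take $(x,s)=(1,\max\{r,\mu/2\})$ or, if $\mu\ge r$, take $(x,s)=(r/\mu,r)$. For $1<\mu<2$ take $(x,s)=(0,\max\{r,(\mu-1)/2\})$. For $\mu\ge2$ the upper bound of Theorem~\ref{thm:large} is trivial.

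\subsection{Construction and choice of parameters}

Fix $\sigma\in(s,1)$ and then a sufficiently small $\delta>0$. Let $d\to\infty$, and choose integers $m$ with $\eps_1d/\log^2m\to\mu$.

\begin{lemma}\label{lem:bip}
Let $|L|,|S|=\Theta(m)$ and $c=\Theta(d)$. There is a bipartite graph on $(L,S)$, with degrees $c$ in $L$ and $(1+o(1))c|L|/|S|$ in $S$, such that for some constant $\beta>0$ and all $A\subseteq L$,
\[
|N(A)|\ge\min\{(1-\delta)c|A|,\beta m\},\qquad\text{and}\qquad |N(A)|\ge(1-\delta)|S|\ \text{ if }|A|\ge m/\sqrt d .
\]
\end{lemma}

\begin{proof}
Split $S$ into $c$ nearly equal classes. For each class, independently take a uniformly random map from $L$ to it with prescribed, nearly equal fiber sizes.

Let $|A|=a\le\beta'm/d$, and expose the $ca$ edges at $A$ in turn. Each hits an earlier neighbor with probability at most $Cad/m$, for a constant $C$. So the expected number of $a$-sets with fewer than $(1-\delta)ca$ neighbors is at most
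$(Cm/a)^a\,2^{ca}(Cad/m)^{\delta ca}$.
For a small constant $\beta'$ this is at most $(C^2d\,2^{-c})^a$, and these terms sum to $o(1)$. Larger sets have $\Omega(m)$ neighbors by monotonicity.

Finally, a given set of at least $m/\sqrt d$ vertices of $L$ has no edge to a given set of at least $\delta|S|$ vertices of $S$ with probability $e^{-\Omega(m\sqrt d)}$. There are $2^{O(m)}$ such pairs.
\end{proof}

Take disjoint sets $L_0,L_1,S_0,S_1$ with $|L_1|=\lfloor(1-x)m\rfloor$, $|L_0|=m-|L_1|$ and $|S_i|=2\lfloor\sigma|L_i|/2\rfloor$. Place graphs from Lemma~\ref{lem:bip} on $(L_0,S_0)$ and $(L_1,S_1)$ with left degree $c=2\lfloor(1-2\delta)\sigma d/2\rfloor$, and on $(L_0,S_1)$ with left degree $2\lfloor\delta\sigma(1-x)d/2\rfloor$. Pairs with an empty side are omitted. In the union, the left degrees are even and at most $\sigma d$. The vertices of $S=S_0\cup S_1$, called \emph{hubs}, have degrees between $(1-3\delta)d$ and $(1-\delta/2)d$.

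\begin{definition}
Replace each $i\in L_0\cup L_1$ by a copy of $K_{d+1}$, and attach the edges at $i$ to distinct vertices of it, called \emph{ports}. For $i\in L_0$, delete a perfect matching on the ports. For $i\in L_1$, choose a non-port vertex $p_i$, delete its edges to $2\lfloor\sqrt d\rfloor$ ports, and delete a perfect matching on the other ports. Let $Q_i$ be the vertex set of this copy, without $p_i$ if $i\in L_1$.

The hubs and the vertices $p_i$ are called \emph{gates}. Only gates have degree below $d$, and their total deficit is an even number $2g\le4\delta dm$. Add a graph from Lemma~\ref{lem:ram} on $M\in[4\delta dm,8\delta dm]$ vertices, called the \emph{core}. Delete a matching of size $g$ from the core, and join each of its endpoints to one gate so that the resulting graph $G$ is $d$-regular.
\end{definition}

Then $n=|V(G)|=(1+O(\delta))dm$. Every gate has at least $\sqrt d$ neighbors in the core, and no core vertex is adjacent to two gates.

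\subsection{$G$ is a KS expander with small circumference}

\begin{proof}[Proof of Proposition~\ref{prop:con}]
Consider a cycle of length more than $d+1$ that meets $v_j$ of the sets $Q_i$ with $i\in L_j$. If $i\in L_0$, the cycle has at least two edges from $Q_i$ to $S$. If $i\in L_1$, it has an edge from $Q_i$ to $S_1$, as otherwise $p_i$ would be a cut vertex of the cycle. Thus $2v_0+v_1\le2|S|$ and $v_1\le2|S_1|$, so $v_0+v_1\le|S|+|S_1|$. This gives $\circum(G)\le(\sigma(2-x)+O(\delta))n$. Since $\sigma-s$ and $\delta$ are arbitrarily small, it remains to verify expansion.

Suppose that $\eps_2d/2\le|X|\le n/2$ and that $Y=N(X)$ has size less than $\psi(|X|)$. Then $|Y|=O(m)$ and $|Y|=O(|X|)$. Of the two sides $X$ and $V(G)\setminus(X\cup Y)$, let $X^*$ be the one with fewer core vertices, and let $U$ be its set of core vertices. Counting the core edges at $U$ with the eigenvalue bound gives
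\[
(d-1)|U|\le\Bigl(\frac{d|U|}M+2\sqrt d\Bigr)|U|+\frac{2d|U||Y|}M+2\sqrt{d|U||Y|}.
\]
As $|U|\le M/2$ and $|Y|=o(M)$, we get $|U|=O(|Y|/d)$. The core neighbors of a gate in $X^*$ lie in $U\cup Y$, so $X^*$ contains $O(|Y|/\sqrt d)$ gates. Let $A$ be the set of $i$ such that $Q_i$ meets $X^*$. Since $|X^*|\ge(1-o(1))|X|$, it follows that $|X|\le(1+o(1))d|A|$. In particular $A$ is nonempty.

Let $\Gamma$ be the set of gates adjacent to $\bigcup_{i\in A}Q_i$. We claim that $|\Gamma\setminus X^*|\le|Y|$. A gate in $Y$ is counted by itself. For each gate in $\Gamma\setminus(X^*\cup Y)$, pick a neighbor in some $Q_i$ with $i\in A$, taking a non-port when the gate is $p_i$. These neighbors are distinct. If $Q_i\subseteq X^*\cup Y$, the neighbors picked in $Q_i$ lie in $Y$. Otherwise $Q_i$, a clique minus a matching, meets both sides. It then has at least $d-2$ vertices in $Y$, which exceeds the number of gates adjacent to it. This proves the claim, and so
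\begin{equation}\label{eq:gates}
|\Gamma|\le(1+o(1))\,\psi\bigl(\min\{d|A|,n/2\}\bigr).
\end{equation}

If $|A|<2m/\sqrt d$, the right-hand side is both $o(m)$ and at most $(r+o(1))d|A|$. This contradicts $|\Gamma|\ge\min\{(1-\delta)c|A|,\beta m\}$, since $\sigma>r$ and $\delta$ is small.

Otherwise the right-hand side of \eqref{eq:gates} is at most $\mu\min\{|A|,m/2\}+O(\delta)m$. Put $\xi=|A\cap L_1|/m$. If $|A\cap L_0|\ge m/\sqrt d$, then
\[
|\Gamma|\ge(\sigma+\xi-2\delta)m\qquad\text{and}\qquad|A|\le(x+\xi+o(1))m .
\]
If not, then $|A\cap L_1|\ge m/\sqrt d$, so $x<1$ and
\[
|\Gamma|\ge(\sigma(1-x)+\xi-2\delta)m\qquad\text{and}\qquad|A|\le(\xi+o(1))m .
\]
For small $\delta$, both cases contradict \eqref{eq:cond} and \eqref{eq:gates}.
\end{proof}

\section{Cycles and blocks}\label{sec:str}

From now on $G$ runs through a $\mu$-sequence, and $m=n/d$. In proving lower bounds we may pass to subsequences.

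\subsection{Merging cycles}

Ma and Zhao~\cite{MZ}, adapting an argument of Segal and Verstra\"ete, use Mader's theorem to raise the minimum length in a family of cycles by a factor of $3/2$ at a time. We follow this scheme. We need a version that assumes no expansion and returns the obstruction instead.

\begin{lemma}\label{lem:step}
Let $k\ge10$ be an integer and $L\ge k^3$. Let $\cC$ be a family of disjoint cycles of length at least $L$ in a graph $H$ with at most $n$ vertices. Then there are a set $Y$ with $|Y|\le2k^2n/L$, a union $D$ of components of $H-Y$ of order at most $kL$, and a family $\cC'$ of disjoint cycles of length at least $3L/2$ in $H-D$, such that
\[
|V(\cC')|\ge|V(\cC)|-|D|-10n/k .
\]
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if its length is below $3L/2$. Among families of disjoint cycles of length at least $L$, let $\cC^*$ maximize the number of covered vertices minus $6L/k$ times the number of short cycles. Then $|V(\cC^*)|\ge|V(\cC)|-6n/k$. Define connectors with one set $T_i$ for each short cycle of $\cC^*$ and one for the union of its other cycles.

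Suppose that there are more than $k^2n/L$ disjoint connectors. Split each $C\in\cC^*$ into $k\lfloor|C|/L\rfloor$ nearly equal segments, each with between $0.9L/k$ and $3L/k$ vertices. Mark every $k$th segment, with an independent random offset on each cycle. At most $n/L$ segments are marked, and for some outcome more than $n/L$ of the connectors join marked segments. So some $j\ge2$ marked segments are joined cyclically by $j$ connectors. At least $j/2$ of these segments lie on short cycles, and a short cycle has only one marked segment.

Add the $j$ connectors, and in each of the $j$ segments delete the edges and inner vertices of the subpath between the two connector ends. We again get disjoint cycles. Each new cycle contains a connector and $k-1$ consecutive unmarked segments from each of the two old cycles that it joins, so it is not short. We have lost fewer than $3jL/k$ vertices and at least $j/2$ short cycles, contrary to the choice of $\cC^*$.

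By Lemma~\ref{lem:mader}, some $Y$ with $|Y|\le2k^2n/L\le2n/k$ meets all connectors. A component of $H-Y$ that meets a short cycle meets no other cycle of $\cC^*$. Let $D$ be the union of such components of order at most $kL$. There are at most $n/(kL)$ larger components, so they contain at most $2n/k$ vertices of short cycles. Let $\cC'$ consist of the cycles of $\cC^*$ that are not short.
\end{proof}

\begin{proposition}\label{prop:merge}
If $G$ has $o(m)$ disjoint cycles covering $N$ vertices, then $\circum(G)\ge N-o(n)$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. If $\omega\to\infty$ slowly, the cycles shorter than $\omega d$ cover $o(n)$ vertices, and we discard them. Apply Lemma~\ref{lem:step} in $G$ for $L=(3/2)^i\omega d\le\delta n$ in turn, with $k=\lfloor\min\{L/d,n/L\}^{1/4}\rfloor$. Each component $X$ of $D$ sends at least $\rho(kL)|X|$ edges to $Y$, by regularity if $|X|\le d$ and by expansion otherwise. Hence
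\[
|D|\le d|Y|/\rho(kL)=O\bigl(n\sqrt{d/L}\,\log^2(L/d)\bigr).
\]
The total loss is $o(n)+O(\delta^{1/4})n$, and at most $1/\delta$ cycles remain, all of length at least $\delta n$.

If two or more remain, then by expansion and Menger's theorem the number of disjoint paths from one of them to the others tends to infinity. Two of these paths go to the same cycle and have their ends within distance $o(n)$ on both cycles. They merge the two cycles with a loss of $o(n)$ vertices. Repeat this, and let $\delta\to0$.
\end{proof}

\subsection{The decomposition}

\begin{lemma}\label{lem:dec}
Fix a small $\eta>0$. Along a subsequence, there are constants $K\ge1$ and $0<\gamma\le\eta$, sets $Z$ and $R$ with $|Z|\le Km$, and a family $\cB$ of sets called \emph{blocks}, with the following properties. All these sets are disjoint, and together they cover at least $(1-2\eta)n$ vertices.
\begin{enumerate}[label=\textup{(\textbf{A\arabic*})}]
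\item\label{A1} For every set $Z'$ of size $O(m)$, the graph $G[R\setminus Z']$ has $o(m)$ disjoint cycles covering at least $|R|-3\eta n$ vertices.
\item\label{A2} Each block $B$ satisfies $(1-\eta)d\le|B|\le Kd$ and $|N(B)\setminus Z|\le\eta d$, and $G[B]$ is $\gamma d$-connected. Each vertex of $B$ has at most $\sqrt d$ neighbors in $Z$. Each component of $G-Z$ contains at most $2K$ blocks.
\item\label{A3} Let $J$ be any graph on at most $\sqrt d$ vertices of a block $B$, with at least one edge and maximum degree at most $2$. The edges of $J$ can be replaced by internally disjoint paths in $G[B]$, with no inner vertex in $V(J)$, that cover at least $(1-2\eta)|B|$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For each integer $K$, maximize over $|Z|\le Km$ the proportion of vertices that lie in components of $G-Z$ of order at most $Kd$. Pass to a subsequence along which each of these maxima has a limit $\theta(K)$. Fix $K$ with $\theta(K)>\sup\theta-\eta$, and a maximizing set $Z$. Let $R$ be the union of the components of $G-Z$ of order more than $Kd$.

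For \ref{A1}, let $H=G[R\setminus Z']$, and fix a small $\delta$ and a large $K'$. Lemma~\ref{lem:perm}, applied to $G-(Z\cup Z')$, covers all but $o(n)$ vertices of $H$ by disjoint cycles of length at least $1/\delta$. Apply Lemma~\ref{lem:step} in $H$ for $L=(3/2)^i/\delta\le\delta d$, with $k=\lfloor\min\{L,d/L\}^{1/3}\rfloor$. As $kL\le d/2$, each vertex of $D$ has at least $d/2$ neighbors in $Y\cup Z\cup Z'$, so $|D|\le4n/k+O(m)$. These $O(\log d)$ steps lose $O(\delta^{1/3})n$ vertices.

Next, reach length $K'd$ by a bounded number of further steps with a large constant $k$, now deleting $D$ from $H$ after each step. Let $Z^*$ be the union of $Z$, $Z'$ and the sets $Y$ of these steps, so $|Z^*|=O(m)$. The deleted vertices lie in $Z^*$ or in components of $G-Z^*$ of order $O(d)$, and so do all vertices outside $R$. By the choice of $K$, at most $(\eta+o(1))n$ vertices are deleted. The total loss is thus below $3\eta n$. Letting $K'\to\infty$ slowly proves \ref{A1}.

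We obtain the blocks by splitting along small cuts, as in~\cite{BFKM}. Take $\tau$ from Lemma~\ref{lem:perm} and put $\gamma=\tau/(12K)$. Only $o(n)$ vertices have more than $\sqrt d$ neighbors in $Z$. Consider the components of $G-Z$ outside $R$, and discard those in which such vertices have proportion above $\gamma/K$. This loses $o(n)$ vertices. From each other component delete these vertices, at most $\gamma d$ in number, and then delete cuts of size below $\gamma d$ for as long as possible. After $j\le2K$ cuts there are at least $j+1$ pieces, of minimum degree at least $(1-(j+2)\gamma)d>d/2$. So the process ends with fewer than $2K$ pieces, having deleted at most $2K\gamma d$ vertices. These pieces are the blocks. They have minimum degree at least $(1-\tau/4)d$, and \ref{A2} and the covering assertion follow.

For \ref{A3}, any two vertices of $B$ are joined by $\gamma d/2$ internally disjoint paths in $G[B]$ with at most $2K/\gamma$ inner vertices each. Sample the vertices of $B$ with probability $\tau/4$. By Chernoff's inequality, we get a set $W$ of size at most $\tau|B|/2$ that contains the interiors of $\Omega(d)$ of these paths for every pair, and at most $\tau d/2$ neighbors of each vertex of $B$. For a large constant $L$, Lemma~\ref{lem:perm} gives at most $Kd/L$ disjoint paths in $B\setminus(W\cup V(J))$ covering at least $(1-2\eta)|B|$ vertices. Using greedy connections through $W$, string these paths together between the ends of one edge of $J$, and connect the ends of every other edge.
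\end{proof}

Let $G^+$ be obtained from $G$ by making every block complete.

\section{The matching lower bound}\label{sec:low}

Fix a small $\eta>0$ and apply Lemma~\ref{lem:dec}. Put $s_1=r-3\eta$, $s_2=\eta$ and $q=2s_1\le1/2$. Our aim is a family of $o(m)$ disjoint cycles to which Proposition~\ref{prop:merge} can be applied.

\subsection{Hubs}

Every block has $|N(B)|\ge\psi((1-\eta)d)\ge(1-\eta)rd$. So we can choose $N_B\subseteq N(B)\cap Z$ of size $\lceil(s_1+s_2)d\rceil$. For each $z\in N_B$ fix a neighbor in $B$, the \emph{foot} of $z$ in $B$. Let $h(z)d$ be the number of blocks $B$ with $z\in N_B$, so $h(z)\le1$. The vertices with $h(z)<d^{-1/4}$ account for only $o(n)$ such incidences.

Independently place each other $z\in Z$ in at most one of two sets $S_1,S_2$ of \emph{hubs}, choosing $S_i$ with probability $h(z)s_i/(s_1+s_2)$. For $z\in N_B\cap S_i$, give the pair $(B,z)$ weight $1/(s_ih(z)d)$. The weights at $z$ sum to $1/s_i$. For all but $o(m)$ blocks, the total weight to $S_i$ has mean $1+o(1)$ and variance $o(1)$. Fix a typical outcome, discard $o(m)$ blocks and normalize. Each block $B$ then has a probability distribution $p^i_B$ on $N_B\cap S_i$, and with $S=S_1\cup S_2$,
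\begin{equation}\label{eq:hubs}
p^i_B(z)=O(d^{-3/4}),\qquad\sum_Bp^i_B(z)\le\frac{1+o(1)}{s_i},\qquad|S_1|\le s_1|\cB|+o(m),\qquad|S|\le rm .
\end{equation}
By \ref{A2}, the hubs with any given foot in $B$ have $p^i_B$-measure $O(d^{-1/4})$.

\subsection{Links}

Form $H$ from $G-S$ by adding, for each block $B$, a vertex $u_B$ adjacent to all of $B$ and a terminal $a_B$ adjacent only to $u_B$. Apply Lemma~\ref{lem:link}, and write $y_B$ for $y_{a_B}$. Note that $|Y|=O(m)$. Let $\xi n$ be the total size of the blocks with $a_B\in\iso_H(Y)$.

\begin{claim}\label{cl:Y}
We have $|Y|\ge(\mu\min\{\xi,1/2\}-r-o(1))m$.
\end{claim}

\begin{poc}
All but $o(m)$ blocks have $|B\cap Y|<\gamma d$, and then $B\setminus Y$ is connected. For such a block $u_B\notin Y$, since removing $u_B$ from $Y$ would reduce $|\iso_H(Y)|$ by at most $2$, contrary to maximality. So the components of $H-Y$ with exactly one terminal contain at least $(\xi-o(1))n$ vertices of $G$, counting only vertices in the block of that terminal. This stays true if we ignore the $o(m)$ components of order above $\sqrt n$. Hence some union of them meets $V(G)$ in a set $X$ of size $(\min\{\xi,1/2\}-o(1))n\le n/2$. Since $N_G(X)\subseteq S\cup Y$, the claim follows from \eqref{eq:global}.
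\end{poc}

Give each block $t_B$ \emph{slots}, each of which will ask for a hub. If $a_B\in I$, let $t_B=1$. Otherwise, independently let $t_B=2$ with probability $(q-y_B)/(2-2y_B)$, and let $t_B=0$ if not. Call $B$ \emph{selected} if $t_B>0$. Then $\mathbb Et_B=q$, and $B$ is selected with probability $(q+y_B)/2$.

By Lemma~\ref{lem:link}(ii) and conditioning on $I$, both $\sum w_Bt_B$ and $\sum_{t_B>0}w_B$ have variance $O(\sum w_B^2)$. By \eqref{eq:hubs}, the load $\ell(z)=\sum_Bt_Bp^1_B(z)$ of $z\in S_1$ is always $O(1)$, and it has mean at most $2+o(1)$ and variance $o(1)$. So we can fix an outcome with
\begin{equation}\label{eq:slots}
\sum_Bt_B\ge2|S_1|-o(m),\qquad\sum_{z\in S_1}(\ell(z)-2)_+=o(m),
\end{equation}
and, by Lemma~\ref{lem:link}(i),
\begin{equation}\label{eq:mass}
\sum_{B\text{ selected}}|B|\ge q\sum_{B\in\cB}|B|-\frac q2\,\xi n+(1-\eta)d|Y|-o(n).
\end{equation}
Take a linkage with end set $I$ and with the fewest edges. Its paths are called \emph{links}.

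\begin{claim}\label{cl:short}
The links have $O(m)$ vertices in total.
\end{claim}

\begin{poc}
Links are induced paths. On each link mark every third vertex, with independent random offsets. A \emph{bridge} is a path in $G-S$ between marked vertices that is either a single edge, or has length two and its middle vertex on no link. Take a maximal family of disjoint bridges, with vertex set $U$.

These bridges form a forest on the set of links. Otherwise take a cycle, possibly a loop, add its bridges, and delete from each link on it the subpath between the two bridge ends. This reduces the number of edges, and after any cycles are discarded it leaves a linkage with end set $I$, a contradiction. Hence $|U|=O(m)$.

Consider the edges of $G-S$ that join a marked vertex to a marked vertex or to a vertex on no link. By maximality there are at most $d|U|+n=O(n)$ of them. If the links contain $T$ vertices of $G$, then at least $(d-2)T/2-d|S|$ edges of $G-S$ touch a link without lying on one. Each is of the above kind with probability at least $1/9$. So $T=O(m)$.
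\end{poc}

Call a block \emph{busy} if it has more than $\log d$ vertices on links. There are $o(m)$ busy blocks. For each busy $B$, delete its slots, and delete any link through $u_B$ together with the slots at the ends of that link. This preserves \eqref{eq:slots}. Removing the vertices $a_B,u_B$ turns each remaining link into a path of $G^+$ between two blocks. Each slot now has one \emph{partner}, in the same block or at the other end of its link.

\subsection{Joining the blocks}

A \emph{hub path} consists of a hub and its feet in two different blocks. We view a family of disjoint links and hub paths as a multigraph on the non-busy blocks.

\begin{claim}\label{cl:F0}
We can add hub paths through $S_1$ to the links so that the resulting multigraph $F_0$ has maximum degree at most $2$ and only $o(m)$ cycles. Moreover, all but $o(m)$ selected blocks have degree $2$, and unselected blocks have degree $0$.
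\end{claim}

\begin{poc}
Let each slot in $B$ draw $D=\lceil\log d\rceil$ hubs independently from $p^1_B$. The number of draws of $z$ has mean $D\ell(z)$ and variance $O(D)$. By \eqref{eq:slots}, the expected total excess of these numbers over $2D$ is $o(Dm)$. In each block, with probability $1-o(1)$, the feet of the draws are distinct and lie on no link.

For fixed $j$, consider cyclic sequences of $j$ distinct hubs and $j$ distinct pairs of partners in which each pair has drawn the two hubs next to it, one by each slot. Their expected number is $O(mD^{2j}d^{-3/4})=o(m)$. Indeed, each step between a slot and a hub contributes a factor $O(D)$, except for the closing step, which contributes $O(Dd^{-3/4})$. Fix an outcome satisfying all these estimates, for all $j$ up to a slowly growing bound.

Delete the excess draws, and all draws of blocks whose feet collide with each other or with a link. Giving each remaining draw weight $1/D$ yields a fractional assignment of slots to hubs, in which each hub has capacity $2$. By integrality, all but $o(m)$ slots can be assigned to hubs they drew, at most two to each hub. By \eqref{eq:slots}, only $o(m)$ hubs receive exactly one slot. Each hub with two slots gives a hub path. The degree assertions follow. Every cycle of $F_0$ gives a cyclic sequence as above, so $F_0$ has $o(m)$ cycles.
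\end{poc}

\begin{claim}\label{cl:even}
By deleting $o(m)$ edges of $F_0$ and adding $o(m)$ hub paths through $S_2$, we can make all degrees even while keeping the paths disjoint and the degrees at most $4$.
\end{claim}

\begin{poc}
Choose $\pi=o(1)$ with $\pi\ge1/\log d$ such that $o(\pi m)$ blocks have degree $1$. Make each non-busy block a \emph{junction} independently with probability $\pi$. Cut the components of $F_0$ at the junctions into \emph{chains}, leaving aside cycles with no junction. For $z\in S_2$, let $\lambda(z)$ be the sum of $p^2_B(z)$ over all junctions $B$. By Markov's inequality and \eqref{eq:hubs}, we may assume that there are $O(\pi m)$ junctions, that $\sum\lambda(z)^2=O(\pi^2m)$, and that the squared lengths of the chains sum to $O(m/\pi)$.

Take a maximal linear forest $T$ on the junctions whose edges are hub paths through $S_2$, disjoint from each other and from the paths of $F_0$. Suppose that $T$ has $b$ components, and pick an end block from each. For a picked block $B$, the hubs whose foot in $B$ is occupied have $p^2_B$-measure $o(1)$. By maximality, no unused hub has unoccupied feet in two picked blocks. Therefore, by Cauchy--Schwarz,
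\[
(1-o(1))b\le O(d^{-3/4})|S_2|+\sum_{z\text{ used}}\lambda(z)\le o(\pi m)+O(\pi^{3/2}m)=o(\pi m).
\]

Contract each component of $T$ to a point. The chains become the edges of a multigraph on $o(\pi m)$ vertices, namely these points and the non-junction blocks of degree $1$. Any multigraph can be made even by deleting a forest. We thus delete $o(\pi m)$ chains, which have $o(m)$ edges in total by Cauchy--Schwarz. Now every block of odd degree is a junction, and each component of $T$ contains an even number of them. Adding suitable edges of $T$ makes all degrees even.
\end{poc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the paths given by Claim~\ref{cl:even}, and in each block pair up their ends by edges of $G^+$. This gives disjoint cycles in $G^+$. Each comes from a cycle of $F_0$ or uses a hub in $S_2$, so there are $o(m)$ of them. They meet each non-busy block in $O(\log d)$ vertices, and use only edges of $G$ in busy blocks. They have an edge in all but $o(m)$ selected blocks.

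By \ref{A3}, we can turn them into equally many disjoint cycles of $G$ that cover a $(1-2\eta)$-fraction of each of these selected blocks. These cycles meet $R$ only on links. By Claim~\ref{cl:short} and \ref{A1}, we can add $o(m)$ further cycles that cover at least $|R|-3\eta n$ vertices. Proposition~\ref{prop:merge}, \eqref{eq:mass} and Claim~\ref{cl:Y} now give
\[
\frac{\circum(G)}n\ge2r-r\xi+\bigl(\mu\min\{\xi,\tfrac12\}-r\bigr)_+-O(\eta).
\]
If $\mu\le2r$, the main term is at least $r$ for all $\xi\in[0,1]$. If $\mu>2r$, it decreases on $[0,r/\mu]$, increases on $[r/\mu,1/2]$ and decreases on $[1/2,1]$. Its minimum is then $\min\{2r-r^2/\mu,\ \mu/2\}=\varphi(\mu)$. Letting $\eta\to0$ gives $f(\mu)\ge\varphi(\mu)$. Equality for $\mu\le1$ follows from Proposition~\ref{prop:con}.
\end{proof}

\section{Degrees above the threshold}\label{sec:large}

Let $\mu>1$ and $\nu=\min\{\mu-1,1\}$. Fix $\eta\ll\zeta\ll\nu$ and apply Lemma~\ref{lem:dec}. If $|R|\ge n/10$, then \ref{A1} and Proposition~\ref{prop:merge} give $\circum(G)\ge n/16$. So assume that the blocks cover at least $0.88n$ vertices.

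\subsection{A well-connected matching}

Let $\partial X=N(V(G)\setminus X)$. The function $|\partial X|$ is submodular. Call $X$ \emph{small} if $|X|\le n/2$. Applying \eqref{eq:global} to $X\setminus\partial X$ gives
\begin{equation}\label{eq:inner}
|\partial X|\ge(1+\nu-o(1))|X|/d\qquad\text{for every small }X.
\end{equation}
Call a set $W$ \emph{free} if $|\partial X|\ge|X\cap W|$ for every small $X$. This is modeled on independence in the tangle matroid of Robertson and Seymour~\cite{RS}. An edge inside a block $B$ has \emph{weight} $|B|$.

\begin{claim}\label{cl:free}
There is a set $M$ of edges of $G$, lying inside distinct blocks, such that $V(M)$ is free and $M$ has weight $(\nu/4-\zeta+o(1))n$.
\end{claim}

\begin{poc}
Take a maximal such $M$ with $W=V(M)$ free. As we may pass to a subset, it suffices to rule out weight below $(\nu/4-\zeta)n$. In that case $|W|\le(\nu/2-\zeta)m$. The function $g(X)=|\partial X|-|X\cap W|$ is submodular and is nonnegative on small sets. By \eqref{eq:inner} and $\nu\le1$,
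\begin{equation}\label{eq:quarter}
\text{every small $X$ with $g(X)\le\zeta m/2$ has $|X|\le n/4$.}
\end{equation}
So the union of two such sets is small. In particular, the small sets with $g=0$ are closed under union. Let $X_0$ be the largest of them.

Consider a block $B$ with no edge of $M$ and with $|B\cap\partial X_0|<\gamma d$. Such blocks cover at least $0.6n$ vertices. We show that $B$ lies in a small set $X_B$ with $g(X_B)\le1$. If $B\subseteq X_0$, take $X_0$. Otherwise the connected set $B\setminus\partial X_0$ avoids $X_0$. For each edge $uv$ in it, maximality gives a small $X$ with $g(X)<|X\cap\{u,v\}|$. Then $X\not\subseteq X_0$, so $g(X)=1$ and $u,v\in X$. If two small sets with $g=1$ share a vertex outside $X_0$, their intersection has $g\ge1$, so their union has $g=1$. By connectivity, the union of $X_0$ and these sets, over all edges $uv$, serves as $X_B$.

Starting from $X=\varnothing$, repeatedly add the set $X_B$ that increases $|X|$ most, and stop when this would make $|X|>n/2$. After $j$ steps $g(X)\le j$, so $|\partial X|=O(m)$. Hence all but $o(m)$ blocks meet $\partial X$ in fewer than $\gamma d$ vertices, and each of these lies in $X$ or has at least $(1-2\eta)d$ vertices outside $X$. So every step adds at least $(1-2\eta)d$ vertices, and $j\le(1/2+O(\eta))m$.

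At the end $|X|>n/4$, so $j>\zeta m/2$ by \eqref{eq:quarter}. The increments do not increase, so the next one would be $O(d)$, and $|X|=n/2-o(n)$. Then \eqref{eq:inner} gives
\[
\Bigl(\frac{1+\nu}2-o(1)\Bigr)m\le|W|+j\le\Bigl(\frac{1+\nu}2-\zeta+O(\eta)\Bigr)m ,
\]
a contradiction.
\end{poc}

Fix such an $M$ and put $W=V(M)$, so $|W|\le(\nu/2-\zeta)m$.

\begin{claim}\label{cl:linked}
If $W$ is partitioned into $W_1,W_2,W_3$ with $|W_1|=|W_2|$, then $G-W_3$ has $|W_1|$ disjoint paths from $W_1$ to $W_2$.
\end{claim}

\begin{poc}
Otherwise Menger's theorem partitions $V(G)$ into $X_1,Y,X_2$, with no edge between $X_1$ and $X_2$, such that $W_3\subseteq Y$, $W_i\subseteq X_i\cup Y$ for $i=1,2$, and $|Y|<|W_1|+|W_3|$. Say $|X_1|\le n/2$. By \eqref{eq:global}, $|X_1|\le n/4$. So $X_1\cup Y$ is small, and it shows that $W$ is not free.
\end{poc}

\subsection{A cycle through a quarter of its weight}

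The next lemma is a form of P\'osa's rotation argument~\cite{Pos}.

\begin{lemma}\label{lem:rot}
Let $P$ be a path that contains a nonempty matching $M'$ and avoids a vertex set $T$. Let $R_w$, for $w\in V(M')$, be disjoint paths from $w$ to $T$. Then $P\cup\bigcup R_w$ has a path that contains $M'$, has both ends in $T$, and has no inner vertex in $T$.
\end{lemma}

\begin{proof}
Stop each $R_w$ at its first vertex in $T$. In $(P\cup\bigcup R_w)-T$, choose a path $P'$ that contains $M'$, begins and ends with an edge of $M'$, and has the fewest edges outside $\bigcup R_w$. Let $u$ be an end of $P'$, and suppose that $R_u$ returns to $P'$, first at $z$. Then $z\notin V(M')$. Walk along $P'$ from $z$ towards $u$ until the first vertex $w\in V(M')$, and note that $w\ne u$. Replace the subpath from $z$ to $w$ by the part of $R_u$ from $u$ to $z$. The removed subpath joins $R_u$ to $R_w$, so it has an edge on none of these paths. This contradicts the choice of $P'$. Hence both ends of $P'$ extend to $T$.
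\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $w_1\ge w_2\ge\cdots$ be the weights in $M$, and start with the heaviest edge as a path $P$. Suppose that $P$ contains $j\le|M|/2$ edges of $M$ and no other vertex of $W$. Let $T$ be the set of ends of the $j$ heaviest unused edges. Apply Claim~\ref{cl:linked} and Lemma~\ref{lem:rot}, delete one end of the resulting path, and extend the other end along its edge of $M$. The new edge has weight at least $w_{2j}$. The final path therefore carries weight at least $w_1+w_2+w_4+w_6+\cdots$, which is at least half the weight of $M$.

Split this path into two disjoint subpaths with equally many edges of $M$, omitting at most one such edge. Apply Claim~\ref{cl:linked} and Lemma~\ref{lem:rot} with the heavier subpath as $P$ and the vertex set of the other as $T$. Closing up along the latter gives a cycle whose edges in $M$ have weight at least $(\nu/16-\zeta)n$.

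Deleting these edges leaves $O(m)$ disjoint paths. By \ref{A2}, a path with $z$ vertices in $Z$ meets at most $2K(z+1)$ blocks. So all but $o(m)$ blocks meet at most $\log d$ of the paths. Make these blocks complete, and replace each path by a shortest path between its ends inside its own vertex set. The resulting cycle meets each of these blocks in at most $2\log d$ vertices. By \ref{A3}, it yields a cycle of $G$ of length at least $(1-2\eta)(\nu/16-\zeta)n-o(n)$. Hence $f(\mu)\ge\nu/16$. The upper bound follows from Proposition~\ref{prop:con}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our results leave the exact value of $f(\mu)$ open for $\mu>1$. The argument of Section~\ref{sec:low} uses at least half a hub for every selected block, and the hubs provide the randomness that prevents short cycles. For $\mu>1$ one must also pass through blocks that use no hub, and Section~\ref{sec:large} does this only at the cost of a constant factor.

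For $1\le\mu\le1+2r$, Proposition~\ref{prop:con} with $s=r$ and $x=r-(\mu-1)/2$ gives the slightly better bound $f(\mu)\le2r-r^2+r(\mu-1)/2$. Beyond this range we know no better upper bound than that of Theorem~\ref{thm:large}.

\begin{problem}
Is $f(\mu)=\min\{\mu-1,1\}$ for all $\mu\ge1+2r$? In particular, is $2\eps_1^{-1}\log^2n$ the sharp degree threshold for a cycle of length $(1-o(1))n$?
\end{problem}

\end{document}
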